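\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title{\textsc{A short proof of Cen's lower bounds for the number of critical periods}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\narrower\small\noindent\textbf{Abstract}\quad
Cen proved that a polynomial potential system of degree $n$ can have $n-2$ critical periods, and that a polynomial system of degree $n$ can have $n^2/2+n-5/2$ of them for odd $n$ and $n^2/2-2$ for even $n$. We give a short self-contained proof. It replaces the study of the period function of a singular system by the area of one rectangle and the mean value theorem. The same argument also yields the stronger bound $n^2-2$ of De Maesschalck and Torregrosa for odd $n$.\par}

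\section{Introduction}

This note deals with the oscillations of the period function of a planar polynomial center. The periodic orbits around a center fill a period annulus. If they are labelled by a real parameter $h$, their minimal period is an analytic function $T(h)$. The strict local extrema of $T$ are the \emph{critical periods}, and their number is independent of the labelling.

Lower bounds in terms of the degree $n$ have been sought in two classes of systems.

\noindent$\bullet$ \textbf{Potential systems} $\dot x=y$, $\dot y=-g(x)$. The maximal number of critical periods is $0$ for $n=2$ \cite{CJ} and $1$ for $n=3$ \cite{G}. Cima, Gasull and da Silva \cite{CGS} found $2\lfloor (n-2)/2\rfloor$ in degree $n$, and Cen \cite{Cen} found $n-2$.

\noindent$\bullet$ \textbf{General systems.} Gasull, Liu and Yang \cite{GLY} obtained the first quadratic bound, $n^2/4+O(n)$, and Cen \cite{Cen} doubled its leading term. De Maesschalck and Torregrosa \cite{DT1} doubled it again, reaching $n^2-2$ for odd $n$ and $(n-1)^2-2$ for even $n$. Their construction of a system with many cusps uses elements of catastrophe theory. In \cite{DT2} they also produce critical periods from slow-fast systems with a curve of double singular points.

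Our aim is a simple proof of the two main theorems of \cite{Cen}.

\begin{theorem}[Cen]\label{T1}
For every $n\ge1$, some polynomial potential system of degree $n$ has at least $n-2$ critical periods on one period annulus.
\end{theorem}

\begin{theorem}[Cen]\label{T2}
For every $n\ge1$, some polynomial Hamiltonian system of degree $n$ has, on one period annulus, at least $n^2/2+n-5/2$ critical periods if $n$ is odd, and at least $n^2/2-2$ if $n$ is even.
\end{theorem}

With half a page more, the method gives the following stronger result of \cite{DT1}.

\begin{theorem}[De Maesschalck--Torregrosa]\label{T3}
For every odd $n\ge3$, some polynomial Hamiltonian system of degree $n$ has a global center with at least $n^2-2$ critical periods.
\end{theorem}

We keep Cen's plan: start from a separable Hamiltonian with degenerate critical points on many levels, perturb these points away, and use a saddle when the degree is even. The proof in \cite{Cen} then describes the singular phase portrait by blow-up. It determines the limits of the period function at every singular level and at both ends, using two theorems of Yang and Zeng \cite{YZ} and an expansion at infinity, and transfers these limits to the perturbed system. Finally it checks, separately for each parity, that the levels can be arranged as required.

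Our idea is to work with the area $A(h)$ enclosed by the orbit of energy $h$. It is classical that $T=A'$ (see \cite[\S4]{A}). Unlike the period, the area stays finite on singular levels, and its convergence under the perturbation is immediate. Around a degenerate critical point there is a rectangle of area $4\tau^5$ on which the energy varies by only $O(\tau^6)$. So the graph of $A$ has arbitrarily steep chords there, and the mean value theorem turns steep and moderate chords into large and small periods. We need no information about the orbits or the periods of the singular system. A single scale factor separates the levels, and the even case follows from the odd one.

For Theorem \ref{T3}, the strategy of increasing the number of cusps is that of \cite{DT1}. What we offer is an elementary verification, and we do not claim that our Hamiltonians differ essentially from theirs.

All three bounds are at most quadratic in $n$, whereas Lundberg \cite{L} has recently constructed $\lfloor n/12\rfloor^4$ limit cycles in one nest. This suggests the following.

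\noindent\textbf{Question.} Can the number of critical periods on one period annulus of a polynomial Hamiltonian system of degree $n$ grow faster than $n^2$?

Section \ref{S2} contains the area argument, the passage to even degree and the proof of Theorem \ref{T1}. Section \ref{S3} proves Theorem \ref{T2} and gives an example. Section \ref{S4}, which is not needed for Cen's theorems, proves Theorem \ref{T3}.

\section{Proof of Theorem \ref{T1}}\label{S2}

Let $H(x,y)$ be a real polynomial. For $\varepsilon\ge0$ put $H_\varepsilon=H+\varepsilon(x^2+y^2)/2$, and consider the system
\begin{equation}\label{sys}
\dot x=\partial_yH_\varepsilon,\qquad \dot y=-\partial_xH_\varepsilon .
\end{equation}
A critical point of $H$ is \emph{degenerate} if the Hessian matrix there is singular.

\begin{proposition}\label{P1}
Assume that
\begin{itemize}
\item[(i)] $H\ge0$, $H(0,0)=0$, and $H\to+\infty$ at infinity;
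\item[(ii)] for every $\varepsilon>0$ the origin is the only equilibrium of \eqref{sys};
\item[(iii)] $H$ has a degenerate critical point on each of $m\ge1$ levels $0<h_1<\dots<h_m$.
\end{itemize}
Then for all small $\varepsilon>0$ the origin is a global center of \eqref{sys}, and there are a number $M$ and energies $0<u_0<v_1<u_1<\dots<v_m<u_m$ at which the period function satisfies
\begin{equation}\label{osc}
T(u_i)<M<T(v_j)\qquad(0\le i\le m,\ 1\le j\le m).
\end{equation}
In particular, there are at least $2m-1$ critical periods.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ and $h>0$. The set $\{H_\varepsilon=h\}$ is compact and contains no equilibrium, so its components are periodic orbits. Each encloses an extremum of $H_\varepsilon$, which must be the origin. There is only one component, since two would have another extremum between them. Hence the origin is a global center.

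For $\varepsilon\ge0$ let $A_\varepsilon(h)$ be the area of the bounded set $\{H_\varepsilon<h\}$. The speed of \eqref{sys} is $|\nabla H_\varepsilon|$, so for $\varepsilon>0$ the coarea formula gives
\[
A_\varepsilon'(h)=\oint_{H_\varepsilon=h}\frac{\mathrm d\ell}{|\nabla H_\varepsilon|}=T(h).
\]
As $\varepsilon\downarrow0$, the sets $\{H_\varepsilon<h\}$ increase to $\{H<h\}$. Hence $A_\varepsilon(h)\to A_0(h)$ for every $h$.

Center orthonormal coordinates $(\xi,\eta)$ at a degenerate critical point of level $h_j$, with the $\xi$-axis in the kernel of the Hessian. Then $H-h_j=O(|\xi|^3+\eta^2)$. So there is a constant $C$ such that, for all small $\tau>0$, we have $|H-h_j|<C\tau^6$ on the rectangle $|\xi|\le\tau^2$, $|\eta|\le\tau^3$. Its area is $4\tau^5$, and therefore
\begin{equation}\label{steep}
\frac{A_0(h_j+C\tau^6)-A_0(h_j-C\tau^6)}{2C\tau^6}\ge\frac{2}{C\tau}\longrightarrow+\infty\qquad(\tau\to0).
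\end{equation}

Call $(A(b)-A(a))/(b-a)$ the slope of a function $A$ over $[a,b]$. Choose any compact intervals $U_0,\dots,U_m\subset(0,\infty)$ of positive length with $U_0<h_1<U_1<\dots<h_m<U_m$. Let $M$ exceed the slopes of $A_0$ over all of them. By \eqref{steep}, between $U_{j-1}$ and $U_j$ there is an interval $V_j$ over which $A_0$ has slope greater than $M$. These finitely many strict inequalities also hold for $A_\varepsilon$ when $\varepsilon$ is small. The mean value theorem now gives $u_i\in U_i$ and $v_j\in V_j$ satisfying \eqref{osc}.

By \eqref{osc}, $T$ has a local maximum above $M$ in each of the $m$ intervals $(u_{j-1},u_j)$, and a local minimum below $M$ in each of the $m-1$ intervals $(v_j,v_{j+1})$. These extrema are strict because $T$ is analytic and not constant.
\end{proof}

For separable systems, one more linear factor gives one more critical period.

\begin{proposition}\label{P2}
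In Proposition \ref{P1}, fix a small $\varepsilon>0$. Suppose that \eqref{sys} has the form $\dot x=f(y)$, $\dot y=-g(x)$, where $sf(s)>0$ and $sg(s)>0$ for $s\ne0$. Then for all large $b$ the center at the origin of
\begin{equation}\label{even}
\dot x=f(y),\qquad \dot y=-g(x)(1-x/b)
\end{equation}
has at least $2m$ critical periods.
\end{proposition}

\begin{proof}
The Hamiltonian of \eqref{even} is $\int_0^yf(s)\,\mathrm ds+\int_0^xg(s)(1-s/b)\,\mathrm ds$. Let $h^*$ be its value at the equilibrium $(b,0)$. By the signs of the integrands, each level $h\in(0,h^*)$ meets the half-plane $x<b$ in one periodic orbit around the origin. As $b\to\infty$, we have $h^*\to\infty$ and \eqref{even} tends to \eqref{sys}. By continuous dependence on parameters, \eqref{osc} holds for \eqref{even} when $b$ is large. Fix such a $b$.

As $h\uparrow h^*$, the orbit crosses the positive $x$-axis at a point tending to the equilibrium $(b,0)$. It therefore stays near $(b,0)$ for an arbitrarily long time before going around the origin, so $T(h)\to\infty$. Hence $T(v_{m+1})>M$ for some $v_{m+1}\in(u_m,h^*)$, and there is a further local minimum in $(v_m,v_{m+1})$.
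\end{proof}

For $n\le2$ the bounds in Theorems \ref{T1} and \ref{T2} are not positive. From now on, let $n=2k+1$ or $n=2k+2$ with $k\ge1$, and put
\begin{equation}\label{pG}
p(x)=\prod_{i=1}^k(x-i),\qquad G(x)=\int_0^x s\,p(s)^2\,\mathrm ds .
\end{equation}
The polynomial $G$ is nonnegative, tends to $+\infty$ at $\pm\infty$, and is strictly increasing on $[0,\infty)$. Moreover $G'(i)=G''(i)=0$ for $1\le i\le k$.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $H=G(x)+y^2/2$, which satisfies (i). System \eqref{sys} is
\[
\dot x=(1+\varepsilon)y,\qquad \dot y=-x\,(p(x)^2+\varepsilon),
\]
so (ii) holds. The points $(1,0),\dots,(k,0)$ give (iii) with $m=k$. Propositions \ref{P1} and \ref{P2} yield $2k-1$ critical periods in degree $2k+1$, and $2k$ in degree $2k+2$. Dividing either vector field by the constant $1+\varepsilon$ makes it a potential system.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

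\begin{proof}[Proof of Theorem \ref{T2}]
Take $H=\lambda G(x)+G(y)$ with $\lambda>0$, which satisfies (i). System \eqref{sys} is
\begin{equation}\label{main}
\dot x=y\,(p(y)^2+\varepsilon),\qquad \dot y=-x\,(\lambda p(x)^2+\varepsilon),
\end{equation}
so (ii) holds. Every point $(i,j)\in\{0,\dots,k\}^2$ other than the origin is a degenerate critical point of $H$, on the positive level $\lambda G(i)+G(j)$. Since $G$ is injective on $[0,\infty)$, two of these points share a level for at most one value of $\lambda$. Choosing $\lambda$ outside a finite set, we obtain (iii) with $m=(k+1)^2-1$.

For $n=2k+1$, Proposition \ref{P1} gives
\[
2m-1=2(k+1)^2-3=n^2/2+n-5/2
\]
critical periods. For $n=2k+2$, Proposition \ref{P2} gives $2m=2(k+1)^2-2=n^2/2-2$.
\end{proof}

\noindent\textbf{Example.} For $k=1$ and $\lambda=2$, the three levels are $1/12$, $2/12$ and $3/12$. Thus for small $\varepsilon>0$ the cubic system
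\[
\dot x=y\,((y-1)^2+\varepsilon),\qquad \dot y=-x\,(2(x-1)^2+\varepsilon)
\]
has at least five critical periods. Multiplying the second right-hand side by $1-x/b$, with $b$ large, gives a quartic system with at least six.

\section{Proof of Theorem \ref{T3}}\label{S4}

In Section \ref{S3}, $\partial_xH$ has a double zero along $k$ vertical lines. We now tilt these lines slightly. This splits each critical point off the axes into two degenerate critical points on different levels.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $n=2k+1$, and keep $p$ and $G$ from \eqref{pG}. Put $\beta_0=0$ and $\beta_i=N+i$ for $1\le i\le k$, and define
\[
q(x)=\prod_{i=1}^k(\beta_i-x),\qquad Q(x)=\int_0^xs\,q(s)\,\mathrm ds,\qquad K(x)=\int_0^xs\,q(s)^2\,\mathrm ds .
\]
We have $q\ge1$ on $[0,N]$ and $|q|\le k^k$ on $[N,N+k]$, so $Q(\beta_i)\ge N^2/2-O(N)$ for $i\ge1$. Fix $N$ so large that $Q(\beta_1),\dots,Q(\beta_k)$ are positive. As in Section \ref{S3}, fix $\lambda>0$ such that the numbers $c_{ij}=\lambda K(\beta_i)+G(j)$, $0\le i,j\le k$, are distinct. Then fix $\delta\in(0,1/2)$ such that the compact intervals
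\[
I_{ij}=\{\lambda K(\beta_i)+G(y):|y-j|\le\delta\}
\]
are pairwise disjoint. For small $\mu>0$ let
\[
H(x,y)=G(y)+\lambda\int_0^xs\,(q(s)-\mu y)^2\,\mathrm ds .
\]
This polynomial has degree $2k+2$, and
\[
\partial_xH=\lambda x\,(q(x)-\mu y)^2,\qquad
\partial_yH=y\,p(y)^2-2\lambda\mu\,Q(x)+\lambda\mu^2x^2y .
\]
Both terms of $H$ are nonnegative. On a sublevel set the first term bounds $y$, and the second then bounds $x$, so (i) holds. For $\varepsilon>0$, $\partial_xH_\varepsilon$ vanishes only on $x=0$, where $\partial_yH_\varepsilon=y(p(y)^2+\varepsilon)$. So (ii) holds as well.

It remains to count degenerate critical points. The points $(0,j)$, $1\le j\le k$, are $k$ of them, on the levels $c_{0j}$. On the curve $q(x)=\mu y$ the derivatives $\partial_xH$, $\partial_x^2H$ and $\partial_x\partial_yH$ all vanish, so every zero of $\partial_yH$ on this curve is another one.

For $1\le i\le k$, let $r_i$ be the local inverse of $q$ with $r_i(0)=\beta_i$. Put $\varphi_i(y)=H(r_i(\mu y),y)$. Uniformly for $|y|\le k+1$, we have $\varphi_i(y)=\lambda K(\beta_i)+G(y)+O(\mu)$ and
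\[
\varphi_i'(y)=\partial_yH(r_i(\mu y),y)=y\,p(y)^2-2\lambda\mu\,Q(\beta_i)+O(\mu^2).
\]
For small $\mu$, therefore, $\varphi_i'$ is negative at $0,1,\dots,k$, and positive at $\delta$ and at $j\pm\delta$ for $1\le j\le k$. So $\varphi_i'$ has a zero in $(0,\delta)$, and a zero on each side of $j$ in $(j-\delta,j+\delta)$. Take the zero nearest to $j$ on each side. Then $\varphi_i'<0$ between these two zeros, so they lie on different levels of $H$.

Each level found in this way lies within $O(\mu)$ of the corresponding $I_{ij}$, with $j=0$ for the zero in $(0,\delta)$. For small $\mu$, all these levels and the $c_{0j}$, $1\le j\le k$, are thus distinct and positive. Hence (iii) holds with $m=k+k(2k+1)=(n^2-1)/2$, and Proposition \ref{P1} gives $2m-1=n^2-2$ critical periods.
\end{proof}

\end{document}
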